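\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Val}{Val}

\begin{document}

\title{Regions of constant valence: a proof by symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a $C^1$ mapping of an open planar set into the plane, with
critical set $S$ and global cluster set $C(f)$. A theorem of Neumann says
that the number of solutions of $f(z)=w$ is finite and constant on each
component of the complement of $f(S)\cup C(f)$. We deduce this from a
single inequality between the valences at two points, by exchanging the
points. The proof uses no inverse function theorem, degree or covering
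theory, and it needs no separate argument to exclude additional
preimages. Neumann's covering theorem follows from the same lines. For
harmonic $f$, we also obtain her formula for the change in valence across
an arc of $f(S)$ without Lyzzaik's structure theorem.
\end{abstract}

\maketitle

\section{Introduction}

This note is about counting the solutions of $f(z)=w$ when $f$ is a
complex-valued harmonic function or, more generally, a planar $C^1$
mapping. The number of distinct solutions is the valence $\Val(f,w)$. For
a non-constant analytic polynomial it equals the degree at all but
finitely many $w$. For a harmonic function it can change from one open
region to the next.

G. Neumann \cite[Theorems 3.4 and 4.1]{Neu} proved that it changes only on
the image of the critical set $S$ and on the cluster set $C(f)$. In other
words, $f(S)\cup C(f)$ partitions the plane into regions of constant
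valence. The domain of $f$ may be any open set, and nothing is assumed at
its boundary. An earlier partition theorem, for harmonic functions inside
a Jordan curve, is due to T. J. Suffridge and J. W. Thompson \cite{ST}.
Later, O. S\`ete and J. Zur \cite{SZ} expressed the valence through winding
numbers for a class of harmonic mappings with poles.

The simplest earlier proof that we know is the textbook ``stack of
records'' argument. It appears in J. Milnor's book \cite[\S1]{Mil} for
compact manifolds, and in N. Saldanha and C. Tomei \cite[Lemma 6]{SaT} for
a class of proper maps of the plane. It adapts directly to Neumann's
setting, and it has two halves. First, the inverse function theorem gives
a local inverse at each preimage of $w$, so that nearby points have at
least as many preimages as $w$. Second, a limiting argument shows that
these inverses account for all preimages of nearby points. Neumann's proof
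has the same two halves, and the second is much the longer
\cite[Lemma 3.2]{Neu}.

We show that one half is enough, and that this half needs no inverses. By
minimizing $|f-b|$ around each preimage of $a$, we prove that
\[
\Val(f,a)\le \Val(f,b)
\]
for \emph{every} pair $a,b$ in a small disc about $w$. Exchanging $a$ and
$b$ ends the proof. The whole argument is Section \ref{sec:main}. It uses
only compactness, the mean value inequality, and the vanishing of a
gradient at an interior minimum. Remark \ref{rem:compare} compares it with
the textbook proof.

The remaining sections are applications, on which that proof does not
depend. Section \ref{sec:cover} gives Neumann's covering theorem.
Section \ref{sec:harm} gives her formula for the valences in two adjacent
regions when $f$ is harmonic. There, a computation of one second
derivative replaces the structure theorem of A. Lyzzaik \cite{Lyz}.

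\section*{Acknowledgements}

The theorems reproved here are Neumann's, and the tools are classical. The
estimate \eqref{eq:expand} and the device of minimizing $|f-b|^2$ are
borrowed from a standard proof of the inverse function theorem
\cite[Theorem 2-11]{Spi}. The use of uniform constants for local
homeomorphisms of compact spaces goes back to S. Eilenberg \cite{Eil}. Our
contribution is to combine these so that the count becomes symmetric. We
have not seen the partition theorem proved in this way.

\section{Notation and background material}

Throughout, $R\subseteq\mathbb{R}^2$ is open and $f:R\to\mathbb{R}^2$ is
$C^1$, with derivative $Df$ and Jacobian $J_f=\det Df$. We write $B(z,r)$
and $\overline B(z,r)$ for open and closed discs, and put
\[
\begin{array}{rcl}
S&=&\{z\in R: J_f(z)=0\},\\[2pt]
C(f)&=&\{w\in\mathbb{R}^2: f(z_k)\to w\text{ for some sequence }z_k\in R\\
&&\qquad\text{converging to a point of }\partial R\cup\{\infty\}\},\\[2pt]
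\Omega&=&\mathbb{R}^2\setminus(f(S)\cup C(f)),\\[2pt]
\Val(f,w)&=&\#f^{-1}(w).
\end{array}
\]
The set $R\setminus S$ is open because $J_f$ is continuous. We call $f$
\emph{light} if it is not constant on any connected set with more than one
point. Results of \cite{Neu} are numbered as in the arXiv version.

\section{Partitioning results for $C^1$ mappings}
\label{sec:c1}

\subsection{Regions of constant valence}
\label{sec:main}

The cluster set enters only through the following observation.

\begin{lemma}
\label{lem:compact}
Let $w\notin C(f)$, and let $G\subseteq R$ be an open set containing
$f^{-1}(w)$. Then for some $\delta>0$, the set $f^{-1}(B(w,\delta))$ lies
in a compact set $K\subseteq G$. In particular, $B(w,\delta)$ meets
neither $C(f)$ nor $f(R\setminus G)$.
\end{lemma}

\begin{proof}
Let $K_\delta$ be the closure of $f^{-1}(B(w,\delta))$ in the sphere
$\mathbb{R}^2\cup\{\infty\}$. A point lying in every $K_\delta$ is a limit
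of points $z_k$ with $f(z_k)\to w$. It belongs to $R$ since
$w\notin C(f)$, and hence to $f^{-1}(w)\subseteq G$. So the nested compact
sets $K_\delta\setminus G$ have empty intersection, and one of them is
empty.
\end{proof}

\begin{theorem}[Neumann]
\label{thm:main}
Let $R\subseteq\mathbb{R}^2$ be open and let $f:R\to\mathbb{R}^2$ be
$C^1$. Then $\Omega=\mathbb{R}^2\setminus(f(S)\cup C(f))$ is open, and
$\Val(f,\cdot)$ is finite and constant on each component of $\Omega$.
\end{theorem}

\begin{proof}
Fix $w\in\Omega$, and take $\delta$ and $K$ from Lemma \ref{lem:compact}
with $G=R\setminus S$. Then $B(w,\delta)\subseteq\Omega$. Since $K$ is
compact and misses $S$, there is $c>0$ with $|Df(z)h|\ge 2c|h|$ for all
$z\in K$ and all $h$. By uniform continuity of $Df$ near $K$, there is
$r>0$ such that, for every $z\in K$, the disc $\overline B(z,2r)$ lies in
$R\setminus S$ and $\|Df-Df(z)\|\le c$ on it. The mean value inequality
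gives
\begin{equation}
\label{eq:expand}
|f(p)-f(q)|\ge c\,|p-q|
\qquad\text{for } z\in K \text{ and } p,q\in\overline B(z,2r).
\end{equation}

Let $a$ and $b$ be any two points of $W=B(w,\min\{\delta,cr/4\})$. The
preimages of $a$ lie in $K$ and, by \eqref{eq:expand}, are more than $2r$
apart. So there are finitely many, and the closed discs of radius $r$
about them are disjoint. On each of these discs, $|f-b|$ equals
$|a-b|<cr/2$ at the center and is at least $cr-|a-b|>cr/2$ on the
boundary. Hence $|f-b|^2$ has an interior minimum, at a point $p$ where
\[
Df(p)^{\mathsf T}\,(f(p)-b)=0.
\]
As $p\notin S$, this says that $f(p)=b$. Thus $\Val(f,a)\le\Val(f,b)$, and
exchanging $a$ and $b$ gives equality. The valence is therefore locally
constant on $\Omega$, and so constant on each component.
\end{proof}

\begin{example}
$f(z)=z$ on $R=B(0,1)$.

Here every $a$ in the plane has a neighborhood in which
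$\Val(f,a)\le\Val(f,b)$. Yet the valence jumps across the unit circle
$C(f)$, because these neighborhoods shrink as $a$ approaches the circle
from inside. The exchange in the proof is legitimate because one disc $W$
serves for all of its points.
\end{example}

\begin{remark}
\label{rem:compare}
If the inverse function theorem is quoted, the textbook proof also takes
only a paragraph or two. The saving is in what has to be proved. Both
arguments need a compactness statement to handle $C(f)$. With the inverse
function theorem proved as in \cite{Spi}, the textbook argument also
contains the estimate \eqref{eq:expand} and the minimization. It then goes
on to build local inverses, to make their ranges disjoint and their
domains equal, and to show that no preimage lies outside those ranges. The
proof above stops at the minimization.
\end{remark}

\subsection{Partitioning the preimage}
\label{sec:cover}

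The local inverses can now be read off from the count. This gives
\cite[Theorems 3.10 and 3.13]{Neu}.

\begin{theorem}[Neumann]
\label{thm:cover}
Let $R_0$ be a component of $f^{-1}(\Omega)$. Then $\Omega_0=f(R_0)$ is a
component of $\Omega$, and $f:R_0\to\Omega_0$ is a covering with finitely
many sheets. It is one-to-one when $\Omega_0$ is simply connected.
\end{theorem}

\begin{proof}
Take $a=w$ in the preceding proof, and call the discs $D_1,\dots,D_m$.
Each $b\in W$ has exactly $m$ preimages, with at least one interior to
each $D_j$. So it has exactly one, $g_j(b)$, in each $D_j$, and no others.
By \eqref{eq:expand}, $g_j$ is continuous. Thus $f^{-1}(W)$ is the
disjoint union of the open sets
$g_j(W)=f^{-1}(W)\cap\operatorname{int}D_j$, each of which is mapped
homeomorphically onto $W$.

Each $g_j(W)$ is connected, so it lies in $R_0$ or misses $R_0$. Hence
$\Val(f|_{R_0},\cdot)$ is locally constant on $\Omega$. It is then a
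positive constant on the component of $\Omega$ containing the connected
set $f(R_0)$, and $f|_{R_0}$ is a covering of that component. For the last
claim, $R_0$ is open and connected, hence path connected, and a path
connected covering of a simply connected space has one sheet
\cite[p.~341]{Mun}.
\end{proof}

\begin{remark}
With balls in place of discs, the proofs of Section \ref{sec:c1} apply
unchanged in $\mathbb{R}^n$.
\end{remark}

\section{Partitioning results for harmonic mappings}
\label{sec:harm}

From now on we regard the plane as $\mathbb{C}$. Harmonic functions are
$C^1$, so Theorem \ref{thm:main} contains \cite[Theorem 4.1]{Neu}:

\begin{corollary}[Neumann]
If $f$ is harmonic in an open set $R\subseteq\mathbb{C}$, then its valence
is finite and constant on each component of
$\mathbb{C}\setminus(f(S)\cup C(f))$.
\end{corollary}

We now compare adjacent components. For this we do use the inverse and
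implicit function theorems.

\subsection{Local behavior at a fold}

Following H. Whitney \cite{Whi}, call $z\in S$ a \emph{fold} if
$\nabla J_f(z)\ne0$, so that $S$ is a regular curve near $z$, and $f$ has
non-zero velocity along this curve at $z$. The folds form a relatively
open subset of $S$. Let $T$ be the set of the remaining critical points.

On a disc, write $f=h+\overline g$ with $h$ and $g$ holomorphic, and put
$\psi=h'/g'$. Where $g'\neq0$ we have $J_f=|g'|^2(|\psi|^2-1)$. At each
point of Lyzzaik's exceptional set, denoted $F\cup N$ in
\cite[\S6]{Neu}, either $h'=g'=0$, or $\psi'=0$, or $f$ has zero velocity
along $S$. Hence $F\cup N\subseteq T$.

The next two lemmas are known in substance; see \cite{Lyz} and
\cite[\S4]{SZ}. We give direct proofs.

\begin{lemma}
\label{lem:countable}
If $f$ is light and harmonic in $R$, then $T$ is countable.
\end{lemma}

\begin{proof}
We may assume that $R$ is a disc. If $g'\equiv0$, or if $\psi$ is a
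constant of modulus other than $1$, then $S$ is the zero set of a
holomorphic function that is not identically zero, and we are done. If
$\psi\equiv\lambda^2$ with $|\lambda|=1$, then
$f-2\lambda\operatorname{Re}(\lambda g)$ is constant. So $f$ is constant
on the level curves of $\operatorname{Re}(\lambda g)$, contrary to
lightness.

Finally, let $\psi$ be non-constant, and discard the countably many zeros
of $g'$ and $\psi'$. The rest of $S$ is a countable union of regular
analytic arcs on which $|\psi|=1$ and $\nabla J_f\ne0$. Along each arc $f$
is real-analytic and non-constant, so the zeros of its velocity are
isolated.
\end{proof}

\begin{lemma}
\label{lem:fold}
Let $z_0$ be a fold of a harmonic function $f$, and let $w_0=f(z_0)$.
\begin{enumerate}
\item A small arc of $S$ around $z_0$ is mapped homeomorphically onto a
regular analytic arc $\Gamma$ with non-zero curvature.
\item Let $\nu$ be the unit normal at $w_0$ pointing to the side of
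$\Gamma$ on which the tangent line lies. Then $z_0$ has arbitrarily small
open neighborhoods in which, for all small $t>0$, the points $w_0-t\nu$,
$w_0$, $w_0+t\nu$ have exactly $0$, $1$, $2$ preimages, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $Df(z_0)$ has rank one. After a rigid motion of the target, its
range is the real axis and $w_0=0$. Then $\operatorname{Re}f$ is harmonic
with non-zero gradient, so it is the real part of a conformal coordinate
$x+iy$ centered at $z_0$. In this coordinate,
\[
f=x+iv(x,y),\qquad J_f=v_y,
\]
where $v$ is harmonic, $v(0)=0$ and $\nabla v(0)=0$. The kernel of $Df(0)$
is the $y$-axis, so the fold condition says that $v_{yy}(0)\ne0$.
Replacing $f$ by $\overline f$ if necessary, assume that $v_{yy}(0)>0$.

Near $0$, the set $S$ is an analytic graph $y=\eta(x)$ with
$\eta'=-v_{xy}/v_{yy}$. Its image $\Gamma$ is the graph of
$\varphi(x)=v(x,\eta(x))$. We have $\varphi'=v_x$ and, since
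$v_{xx}=-v_{yy}$,
\[
\varphi''=v_{xx}+v_{xy}\eta'=-\frac{v_{yy}^2+v_{xy}^2}{v_{yy}}<0.
\]
This proves (1) and shows that $\nu=i$. For real $s$, the preimages of
$is$ near $0$ are the points $(0,y)$ with $v(0,y)=s$. The function
$v(0,\cdot)$ is strictly convex near $0$, with minimum $v(0,0)=0$, and (2)
follows.
\end{proof}

\subsection{Global valence in adjacent regions}

A function of finite valence is light, so the next statement contains
\cite[Theorem 6.7]{Neu}. The final count follows \cite{Neu} and
\cite[Lemma 7]{SaT}.

\begin{theorem}[Neumann]
\label{thm:jump}
Let $f$ be light and harmonic in an open set $R\subseteq\mathbb{C}$.
Suppose that the boundaries of two distinct components of $\Omega$ share a
non-degenerate arc $\beta_0\not\subseteq C(f)$. Then $\beta_0$ has a
non-degenerate analytic subarc $\beta$, of non-zero curvature and disjoint
from $C(f)\cup f(T)$, with the following property.

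Let $w_0\in\beta$ have $N_0$ preimages off $S$ and $N_1$ in $S$. Then
$N_1>0$, and the two components lie on opposite sides of $\beta$ at $w_0$.
The valence is $N_0+2N_1$ in the component on the side of the tangent
line, and $N_0$ in the other.
\end{theorem}

\begin{proof}
A point outside $C(f)\cup f(T)$ has finitely many preimages. Indeed, they
form a compact set by Lemma \ref{lem:compact}, and a discrete set by
Lemma \ref{lem:fold} and the inverse function theorem.

\smallskip
(1) \emph{Choice of $\beta$.}
Since $\Omega$ is open, $\beta_0\subseteq f(S)\cup C(f)$. The set $C(f)$
is closed by Lemma \ref{lem:compact}, so $\beta_0\setminus C(f)$ is
uncountable. By Lemma \ref{lem:countable}, it contains a point
$w_1\notin f(T)$. Around the critical preimages of $w_1$, choose compact
arcs of folds $\gamma_1,\dots,\gamma_m$ as in Lemma \ref{lem:fold}, and
put $\Gamma_j=f(\gamma_j)$. Apply Lemma \ref{lem:compact} with
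$G=R\setminus\overline{S\setminus\bigcup_j\gamma_j}$. It gives a disc $B$
about $w_1$ that misses $C(f)$ and whose critical preimages all lie in
$\bigcup_j\gamma_j$. So $B$ misses $f(T)$, and
\[
B\setminus\Omega=\bigcup_j(\Gamma_j\cap B).
\]
By the identity theorem, we can shrink $B$ so that any two of the
relatively closed sets $\Gamma_j\cap B$ are equal or meet only at $w_1$.
Let $\beta$ be a non-degenerate subarc of $\beta_0$ in
$B\setminus\{w_1\}$. Being connected, it lies in one of the $\Gamma_j$,
say $\Gamma$. Near each point of $\beta$, the complement of $\Omega$
coincides with $\Gamma$.

\smallskip
(2) \emph{The count.}
Let $w_0\in\beta$. Then $w_0\in f(S)$, so $N_1>0$. A suitable neighborhood
of $w_0$ meets $\Omega$ in two connected pieces, the two sides of
$\Gamma$. Both components meet this neighborhood, so each contains one
side. Every critical preimage of $w_0$ is a fold near which $S$ is mapped
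into $\Gamma$. Hence the vector $\nu$ of Lemma \ref{lem:fold} is the same
for all of them.

Choose disjoint neighborhoods of the preimages of $w_0$, using
Lemma \ref{lem:fold} on $S$ and the inverse function theorem off $S$. By
Lemma \ref{lem:compact}, their union contains all preimages of
$w_0\pm t\nu$ for small $t>0$. Therefore
\[
\Val(f,w_0+t\nu)=N_0+2N_1,\qquad \Val(f,w_0-t\nu)=N_0.
\]
By Theorem \ref{thm:main}, these values hold throughout the two
components.
\end{proof}

\end{document}
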